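\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\bH{{\mathbf H}}
\def\bD{{\mathbf D}}
\def\bh{{\mathbf h}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\hf{\frac12}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\fin{{\begin{flushright}\it Q.E.D.\end{flushright}}}

\begin{document}

\title[The Dirac system on asymptotically Anti-de Sitter universes]{Self-adjoint realizations of the Dirac system on asymptotically Anti-de Sitter universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
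We determine all the self-adjoint realizations of the massive Dirac hamiltonian on the Anti-de Sitter universe and, in any dimension, on static asymptotically Anti-de Sitter space-times with conformally compact slices. For light fermions ($M^2<\Lambda/12$ in dimension four) they are parametrized by a unitary operator $U$ at infinity. The spectrum is discrete if and only if $I-U$ is compact, and every closed subset of $\RR$ occurs as an essential spectrum. This completes and corrects a theorem of Bachelot, and reveals a second critical value, $\Lambda/48$. For smooth local boundary conditions we give a necessary and sufficient algebraic criterion of elliptic regularity. In contrast with the massless case, a generic local condition is self-adjoint if and only if it is of Robin type. For heavy fermions we find the domain at the critical mass and, on Anti-de Sitter space, the sharp elliptic estimate.
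\end{abstract}
\maketitle

\section{Introduction}

The universal cover $CAdS$ of the Anti-de Sitter space-time, with cosmological constant $-\Lambda<0$, has a timelike conformal boundary. Whether a field needs a condition there depends on its mass, as Breitenlohner and Freedman discovered \cite{BF}. Since the metric is static, a unitary dynamics amounts to a self-adjoint realization of the hamiltonian. For the Dirac field of mass $M\neq0$ these realizations were studied by Bachelot \cite{Ba}. His main theorem states that the hamiltonian is essentially self-adjoint when $M^2\geq\Lambda/12$, with domain $H^1_0$ when the inequality is strict. For $M^2<\Lambda/12$, it states that the {\it APS} condition and two families of asymptotic conditions, $\HH_{\mathbf A^-}$ and $\HH_{\mathbf A^+}$, are self-adjoint. Finally it asserts that every self-adjoint realization has a compact resolvent.

In this paper we classify all the self-adjoint realizations, and we decide which ones have a discrete spectrum. No spatial symmetry is assumed and the dimension is arbitrary. For the light fermions the answer differs from that of \cite{Ba}. The essential spectrum can be any closed subset of $\RR$. The assertions on the family $\HH_{\mathbf A^-}$ hold if and only if $M^2>\Lambda/48$. Those on $\HH_{\mathbf A^+}$ fail for every light mass, even for smooth matrices $\mathbf A^+$.

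We then study the local conditions, given by a smooth field of maximal subspaces on which the normal current vanishes. For massless fields all of them are self-adjoint \cite{GUV}. For light massive fields the two halves of the boundary value scale differently, and this is no longer true. We characterize the regular local conditions by a uniform inequality of Shapiro--Lopatinskii type, which does not depend on the mass. It covers the {\it MIT-bag} condition with an arbitrary variable chiral angle. We also show that the local conditions which remain self-adjoint under small perturbations are exactly the Robin conditions. There remains a nowhere dense set of degenerate, non-regular local conditions for which we have no pointwise criterion of self-adjointness.\\

Part 2 describes the space-times. In part 3 we write the Dirac equation and state the results; the main one is Theorem \ref{main}. Part 4 is devoted to a model operator, which is diagonalized by the harmonics of the boundary. The behaviour at infinity is obtained in part 5, the self-adjoint extensions in part 6, and the local conditions are treated in part 7. An appendix gives the sharp elliptic estimate.\\

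We close with the related literature. Fields of integer spin are treated in \cite{IW}. On the exact Anti-de Sitter space, the extensions of the ordinary differential Dirac operators obtained by separation of variables are classified in \cite{SB} (dimension two) and \cite{DP} (any dimension). The conditions considered here may couple all the modes. Essential self-adjointness for singular scalar potentials on euclidean domains is studied in \cite{NNO}. For Dirac operators with smooth coefficients, the traces of the maximal domain are described in \cite{BB} and the local conditions in \cite{GUV}; these two works are our models. Traces and Lopatinskii conditions for singular operators were developed by Krainer and Mendoza \cite{KM} for first order wedge operators, and by Gannot \cite{Ga} for the Bessel operators of scalar fields. Twisted derivatives as in our space $\cV$ appear in \cite{Wa}. The abstract extension theory that we use is classical \cite{BHS}, \cite{Gr}, and the symbol of our operator $N$ is the static holographic Green function \cite{IL}. Critical boundary or transmission conditions are known to create essential spectrum for Dirac operators, see \cite{BBHP} and its references, and Laia and Tong \cite{LT} found a flat band on the Poincar\'e patch. The loss of self-adjointness in part 7 is akin to that of singular Robin laplacians \cite{MR}, and to the link between classical and quantum completeness studied in \cite{CL}, \cite{Ta}.

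\section{The asymptotically Anti-de Sitter space-times}

Let $(X,h)$ be a smooth compact connected riemannian spin manifold of dimension $n\geq2$, with boundary $\Sigma\neq\emptyset$. Let $\rho\in C^\infty(X)$ be positive in the interior $\mathring X$, with $\rho=0$ and $|d\rho|_h=1$ on $\Sigma$. Given $\ell>0$, we consider
$$
\mathcal M=\RR_t\times\mathring X,\qquad g=\frac{\ell^2}{\rho^2}\left(dt^2-h\right).
$$
The space $CAdS$ corresponds to $n=3$, $\ell=\sqrt{3/\Lambda}$, and to the hemisphere $X=S^3_+$ with
$$
h=dx^2+\sin^2x\,d\omega^2,\qquad \rho=\cos x,\qquad 0\leq x\leq\frac\pi2,\quad\omega\in S^2 .
$$
We denote by $z$ the $h$-distance to $\Sigma$. The normal geodesics identify a neighbourhood of $\Sigma$ with a collar $[0,z_0]_z\times\Sigma_y$, on which $h=dz^2+h_z$ and $\rho=z+O(z^2)$. We fix a real function $\chi(z)\in C_0^\infty([0,z_0[)$ equal to $1$ near $0$.

\section{The Dirac equation}

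Let $\psi$ be a solution of $i\gamma^\mu_{(g)}\nabla_\mu\psi=M\psi$ with $M\in\RR^*$. By conformal covariance, $\Psi=(\ell/\rho)^{n/2}\psi$ satisfies $\partial_t\Psi=i\bH\Psi$, where
\begin{equation}\label{H}
\bH=\mathcal D+\frac m\rho\,\beta+V,\qquad \mathcal D=-i\sum_{j=1}^n\alpha(e^j)\nabla_{e_j},\qquad m:=\ell|M|>0,
\end{equation}
and $V=0$. Here $(e_j)$ is an orthonormal frame of $h$, $\nabla$ is the spin connection of $h$ on the bundle of space-time spinors, $\alpha(e^j)=-\gamma^0\gamma^j$ and $\beta=-{\rm sgn}(M)\gamma^0$. The endomorphisms $\alpha(\xi)$ and $\beta$ are hermitian and anticommute, $\alpha(\xi)^2=|\xi|^2$, $\beta^2=1$, and $\alpha$, $\beta$ are parallel. Except in Corollary \ref{cor} and in the appendix, we allow any bounded measurable hermitian potential $V$. On $CAdS$, $\bH$ is unitarily equivalent to the operator $\bH_M$ of \cite{Ba}, and the values $m=\hf$, $m=\frac14$ correspond to $M^2=\Lambda/12$, $M^2=\Lambda/48$.

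We denote by $\mathbf L^2$ the space of square integrable spinors on $(X,h)$; inner products are linear in the first variable. The maximal domain $D(\bH)=\{\Psi\in\mathbf L^2;\ \bH\Psi\in\mathbf L^2\}$ carries the graph norm. A {\it realization} is a restriction of $\bH$ whose domain contains $C_0^\infty(\mathring X)$.

On the collar we identify the fibres by parallel transport along the normals, and we multiply the spinors by $(\det h_z/\det h_0)^{1/4}$, so that the measure becomes a product. The hermitian involution $i\alpha(dz)\beta$ commutes with $\alpha(\xi)$ for $\xi\in T^*\Sigma$, and anticommutes with $J:=-i\alpha(dz)$. We put
$$
E:=\ker\left(i\alpha(dz)\beta-1\right),\qquad\sigma(\xi):=\alpha(\xi)|_E,
$$
and we write $\Psi=u+Jv$, where $u(z)$, $v(z)$ are sections of $E\to\Sigma$. We denote by $W^t$ the Sobolev space $H^t(\Sigma;E)$, with norm $\|\cdot\|_t$. We choose a formally self-adjoint first order differential operator on $E$ with principal symbol $\sigma$, and we add to it the orthogonal projector on its kernel. This gives an invertible operator $\bD$. Freezing the coefficients at $z=0$, we obtain on the pairs $(u,v)$
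\begin{equation}\label{collar}
\bH=\bH_0+zT_z+B,\qquad
\bH_0:=\begin{pmatrix}\bD&-\partial_z+\frac mz\\ \partial_z+\frac mz&-\bD\end{pmatrix},
\end{equation}
where $T_z$ is a smooth family of formally self-adjoint first order differential operators on $\Sigma$, and $B$ is a bounded family, indexed by $z$, of self-adjoint operators on $W^0\times W^0$.

Let $\cV$ be the space of the $\Psi\in\mathbf L^2\cap H^1_{loc}(\mathring X)$ such that
$$
\bD u,\quad\bD v,\quad\left(\partial_z+\frac mz\right)u,\quad\left(\partial_z-\frac mz\right)v
$$
are square integrable near $\Sigma$. By (\ref{collar}), $\cV=\{\Psi\in D(\bH);\ \bD\chi\Psi\in L^2\}$, and we norm it accordingly. A realization is called {\it regular} if its domain is contained in $\cV$. For $m<\hf$ we introduce
\begin{gather}
N:=c_m\bD|\bD|^{2m-1},\qquad c_m:=4^{-m}\frac{\Gamma(\hf-m)}{\Gamma(\hf+m)},\\
\cT:=\left\{(a,b);\ a\in W^{m-\hf},\ b+Na\in W^{\hf-m}\right\},
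\end{gather}
and $\cT$ has its natural Hilbert norm.

\begin{Theorem}\label{trace}
Assume $0<m<\hf$. For any $\Psi\in D(\bH)$ we have, in $W^{-1}$,
\begin{equation}\label{asym}
u(z)=z^{-m}a+o(\sqrt z),\qquad v(z)=z^mb+o(\sqrt z),\qquad z\to0.
\end{equation}
The trace map $\Psi\mapsto(a,b)$ is bounded from $D(\bH)$ onto $\cT$, and its kernel is $H_0^1(X)$, the closure of $C_0^\infty(\mathring X)$ in $D(\bH)$. For $\Psi,\tilde\Psi\in D(\bH)$,
\begin{equation}\label{green}
\la\bH\Psi,\tilde\Psi\ra-\la\Psi,\bH\tilde\Psi\ra=\la b+Na,\tilde a\ra-\la a,\tilde b+N\tilde a\ra.
\end{equation}
Finally, $\Psi\in\cV$ if and only if $a\in W^{\hf+m}$, and then $b\in W^{\hf-m}$.
\end{Theorem}

We put
$$
\Gamma_0\Psi:=|\bD|^{m-\hf}a,\qquad\Gamma_1\Psi:=|\bD|^{\hf-m}(b+Na).
$$
To a unitary operator $U$ on $W^0$ we associate the realization $\HH_U$ with domain
$$
D(\HH_U):=\left\{\Psi\in D(\bH);\ (\Gamma_1-i\Gamma_0)\Psi=U(\Gamma_1+i\Gamma_0)\Psi\right\}.
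$$

\begin{Theorem}[{\bf Main result}]\label{main}
When $m\geq\hf$, $\bH$ is essentially self-adjoint on $C_0^\infty(\mathring X)$, its resolvent is compact, and $D(\bH)=\cV$. This space equals $H_0^1(X)$ if and only if $m>\hf$.

When $0<m<\hf$, the map $U\mapsto\HH_U$ is a bijection from the unitary group of $W^0$ onto the set of all the self-adjoint realizations of $\bH$. Moreover:
\begin{enumerate}
\item the resolvent of $\HH_U$ is compact if and only if $I-U$ is compact;
\item $\HH_U$ is regular if and only if $(I-U)W^0\subset W^1$;
\item every closed subset of $\RR$ is the essential spectrum of some $\HH_U$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem}
Assertion (3) contradicts the last statement of \cite[Theorem 3.4]{Ba} (we follow the numbering of the arXiv version). That statement rests on an estimate of \cite[Theorem 5.1]{Ba}, which would give $D(\bH)=\cV$ and $\ker\bH=\{0\}$ for all $m>0$. One can see directly that this fails for $m<\hf$. In each angular mode on $CAdS$, the radial system $\bH\Psi=0$ has non-zero solutions that are regular at the origin. They are $O(z^{-m})$, hence square integrable. The gap in the proof is a boundary term, discarded because $v(z)\to0$. But it is a product of $u$ and $v$, and its limit gives the last term of (\ref{energy}) below.
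\end{Remark}

We turn to the local conditions, for $0<m<\hf$. A {\it local condition} is a smooth subbundle $L\subset E\oplus E$ that is equal to its orthogonal for the form $\la b,\tilde a\ra-\la a,\tilde b\ra$. Equivalently,
$$
L_y=\{(a,b);\ b-ia=\mathsf u(y)(b+ia)\}
$$
for a smooth field $\mathsf u$ of unitary endomorphisms of $E$. The set of local conditions carries the $C^\infty$ topology of $\mathsf u$. The realization $\HH_L$ is defined by requiring that the trace be a distributional section of $L$. We put
$$
r(y):=\dim\{b;\ (0,b)\in L_y\}=\dim\ker(\mathsf u(y)-1).
$$
Thus $r\equiv0$ if and only if $L$ is a {\it Robin condition} $b=Aa$, with $A$ smooth and hermitian. We say that $L$ has a {\it crossing} at $y_0$ if, near $y_0$, there is a smooth orthogonal splitting $E=E_1\oplus E_2$, $E_1\neq0$, such that
\begin{equation}\label{cross}
L=\{a_1=fb_1,\ b_2=Aa_2\},\qquad f(y_0)=0,\quad df(y_0)\neq0,
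\end{equation}
where $f$ is a smooth real function and $A$ is smooth and hermitian on $E_2$.

\begin{Theorem}\label{local}
Let $0<m<\hf$ and let $L$ be a local condition.
\begin{enumerate}
\item $\HH_L$ is regular if and only if there exist $\eps,R>0$ such that
\begin{equation}\label{SL}
|b+\sigma(\xi)a|\geq\eps|\xi|\,|a|\quad\text{for all }y\in\Sigma,\ (a,b)\in L_y,\ \xi\in T_y^*\Sigma,\ |\xi|\geq R.
\end{equation}
In this case $\HH_L$ is self-adjoint with compact resolvent.
\item If $r$ is locally constant, $\HH_L$ is self-adjoint.
\item If $L$ has a crossing, $\HH_L$ is not self-adjoint, and no self-adjoint realization has all its traces in $L^2(\Sigma;L)$.
\item $\HH_{L'}$ is self-adjoint for all $L'$ in a neighbourhood of $L$ if and only if $L$ is a Robin condition. On a dense open set of local conditions, $\HH_L$ is self-adjoint if and only if $L$ is a Robin condition.
\end{enumerate}
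\end{Theorem}

In the physical dimension $n=3$ we can be more explicit. Then $E$ has rank two, and for a direct orthonormal coframe of $\Sigma$, $\sigma(e^1)$, $\sigma(e^2)$ and $\varsigma:=-i\sigma(e^1)\sigma(e^2)$ are Pauli matrices. A hermitian endomorphism is written $A=A_0+\sigma(\zeta)+A_3\varsigma$ with $A_0,A_3\in\RR$, $\zeta\in T^*\Sigma$. Near the set $\{r=2\}$, $L$ has the form $a=Ab$, and $A$ vanishes on this set.

\begin{Theorem}\label{three}
Let $n=3$ and $0<m<\hf$.
\begin{enumerate}
\item $\HH_L$ is regular if and only if $r$ never takes the value $1$ and, for some $\eps>0$, we have $A_3^2-A_0^2\geq\eps|A|^2$ on a neighbourhood of $\{r=2\}$.
\item Assume $r\equiv1$, so that $L=\{a_1=0,\ b_2=Aa_2\}$ for a splitting into lines $E=E_1\oplus E_2$ and a real function $A$. The spectrum of $\HH_L$ is discrete if and only if, at every point, $\varsigma E_2=E_2$ and $A\neq0$.
\end{enumerate}
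\end{Theorem}

For instance, the generalized {\it MIT-bag} condition with chiral angle $\vartheta$ reads, up to the sign of $\vartheta$, $\cos(\vartheta/2)\,b=\sin(\vartheta/2)\,\varsigma a$. It implies $|b+\sigma(\xi)a|^2=|b|^2+|\xi|^2|a|^2$. So it is regular for every smooth $\vartheta:\Sigma\to\RR/2\pi\mathbb Z$, although $r$ may jump. The conditions $\mathsf u=\pm\varsigma$, which are those of \cite{LT}, are self-adjoint with a non-empty essential spectrum.

Finally we return to $CAdS$, with $M>0$. We take for $\bD$ the restriction to $E$ of the angular operator of \cite{Ba}. In the cartesian frame of that paper, $E=\ker(\tilde\gamma^1+i)$, $J=-\gamma^0$ on $E$, and the profiles $\Psi_-$, $\Psi_+$ are $a$ and $Jb$. If $E$ is identified with $S^2\times\CC^2$ by the two upper components, then $\varsigma=\pm\sum\omega^j\sigma^j$, and the conditions of \cite{Ba} become
$$
\HH_{\mathbf A^-}:\ b=-\mathbf A^-a,\qquad\HH_{\mathbf A^+}:\ a=-\mathbf A^+b,\qquad APS:\ \mathbf 1_{\bD>0}\,a=\mathbf 1_{\bD<0}\,b=0.
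$$
It is understood that $a\in D(\mathbf A^-)$, respectively $b\in W^0$. The operators $\mathbf A^-$ admitted in \cite{Ba} are those which are self-adjoint on $W^0$, with $W^{\hf}\subset D(\mathbf A^-)$ and $\mathbf A^-C^\infty\subset W^{\hf-m}$. Any smooth hermitian matrix is admitted as $\mathbf A^+$.

\begin{Corollary}\label{cor}
On $CAdS$, assume $0<M<\sqrt{\Lambda/12}$.
\begin{enumerate}
\item If $M^2>\Lambda/48$, every $\HH_{\mathbf A^-}$ is self-adjoint with compact resolvent. If $M^2\leq\Lambda/48$, some $\HH_{\mathbf A^-}$ is not closed, and its closure is self-adjoint with a non-empty essential spectrum.
\item For $\mathbf A^+=\omega^3\,Id$, neither $\HH_{\mathbf A^+}$, nor its closure, nor its adjoint is self-adjoint. For $\mathbf A^+={\rm diag}(1,0)$, the closure of $\HH_{\mathbf A^+}$ is self-adjoint with a non-empty essential spectrum.
\item The APS realization is self-adjoint and regular, and its resolvent is compact.
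\end{enumerate}
\end{Corollary}

\section{The harmonics of the boundary}

Let $(e_j)$ now be an orthonormal basis of $W^0$ with $\bD e_j=\kappa_je_j$. We have $\kappa_j\neq0$, $|\kappa_j|\to\infty$, and we take $\|a\|_t^2=\sum|\kappa_j|^{2t}|a_j|^2$. On $]0,\infty[\times\Sigma$, the operator $\bH_0$ with its maximal domain is the orthogonal sum of the operators $\bh_{\kappa_j}$, where for $\Phi=(u,v)$
$$
\bh_\kappa\Phi:=(\kappa u-q,\ p-\kappa v),\qquad p:=u'+\frac mzu,\quad q:=v'-\frac mzv.
$$
Their common domain is $\mathfrak d=\{\Phi;\ u,v,p,q\in L^2(0,\infty)\}$. The elements of $\mathfrak d$ belong to $H^1(1,\infty)$, and
\begin{equation}\label{duh}
u(z)=z^{-m}\left(a+\int_0^zt^mp(t)dt\right),\qquad v(z)=z^m\left(v(1)-\int_z^1t^{-m}q(t)dt\right)
\end{equation}
for some $a\in\CC$. We apply the Cauchy--Schwarz inequality. If $m<\hf$, then $b:=\lim_{z\to0}z^{-m}v(z)$ exists and (\ref{asym}) holds. If $m\geq\hf$, then $a=0$ since $u\in L^2$, and $\Phi=O(\sqrt{z|\ln z|})$; we put $b=0$ in this case. For $0<z\leq1$ we get
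\begin{equation}\label{point}
|\Phi(z)|\leq Cz^{-m}\|\Phi\|_{\mathfrak d}\quad\left(m<\tfrac12\right),\qquad|\Phi(z)|\leq C\|\Phi\|_{\mathfrak d}\quad\left(m\geq\tfrac12\right).
\end{equation}

\begin{Lemma}\label{ode}
For $m>0$, $\kappa\in\RR^*$ and $\Phi,\tilde\Phi\in\mathfrak d$,
\begin{gather}
\la\bh_\kappa\Phi,\tilde\Phi\ra-\la\Phi,\bh_\kappa\tilde\Phi\ra=b\,\overline{\tilde a}-a\,\overline{\tilde b},\label{g1}\\
\|\bh_\kappa\Phi\|^2=\kappa^2\|\Phi\|^2+\|p\|^2+\|q\|^2+2\kappa\,\Re(a\bar b).\label{energy}
\end{gather}
Let $m<\hf$ and $\nu_\kappa:=c_m\kappa|\kappa|^{2m-1}$. With constants depending only on $m$,
\begin{equation}\label{tr}
|\kappa|^{m-\hf}|a|\leq C\left(\|\Phi\|+|\kappa|^{-1}\|\bh_\kappa\Phi\|\right),\qquad|\kappa|^{\hf-m}|b+\nu_\kappa a|\leq C\|\bh_\kappa\Phi\|.
\end{equation}
Conversely, any $(a,b)\in\CC^2$ is the trace of some $\Phi\in\mathfrak d$ with
\begin{equation}\label{lift}
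\|\Phi\|+\|\bh_\kappa\Phi\|\leq C|\kappa|^{m-\hf}|a|+C(1+|\kappa|^{-1})|\kappa|^{\hf-m}|b+\nu_\kappa a|.
\end{equation}
\end{Lemma}

{\it Proof of Lemma \ref{ode}.} Since $(u\overline{\tilde v})'=p\overline{\tilde v}+u\overline{\tilde q}$, we have $\la p,\tilde v\ra+\la u,\tilde q\ra=-a\overline{\tilde b}$. This gives (\ref{g1}) and (\ref{energy}). The first inequality of (\ref{tr}) follows from $|a|\leq C\|\Phi\|_{\mathfrak d}$, applied to $\Phi(\cdot/|\kappa|)$. The modified Bessel functions satisfy $K_{-\mu}=K_\mu$, $(z^\mu K_\mu)'=-z^\mu K_{\mu-1}$, and $z^\mu K_\mu(z)\to2^{\mu-1}\Gamma(\mu)$ as $z\to0$ when $\mu>0$. Hence
$$
k_\kappa(z):=\frac{2^{\hf-m}|\kappa|^{m+\hf}}{\Gamma(\hf+m)}\sqrt z\,\left(K_{\hf+m}(|\kappa|z),\ -{\rm sgn}(\kappa)K_{\hf-m}(|\kappa|z)\right)
$$
solves $\bh_\kappa k_\kappa=0$. Its trace is $(1,-\nu_\kappa)$, and $\|k_\kappa\|=C|\kappa|^{m-\hf}$. Formula (\ref{g1}) gives $\la\bh_\kappa\Phi,k_\kappa\ra=b+\nu_\kappa a$, whence the second inequality. Finally $l_\kappa:=(0,z^me^{-|\kappa|z})$ has trace $(0,1)$, and $|\kappa|\|l_\kappa\|+\|\bh_\kappa l_\kappa\|=C|\kappa|^{\hf-m}$. So $\Phi=ak_\kappa+(b+\nu_\kappa a)l_\kappa$ satisfies (\ref{lift}).
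\fin

For part 7 we recall some standard facts of pseudodifferential calculus on $\Sigma$ (\cite[Chapter XVIII]{Ho}, \cite{Tay}). We write $OPS^k$ for $OPS^k_{1,0}$. All the estimates are uniform on bounded families of symbols. The operator $|\bD|^t$ belongs to $OPS^t$ and has the scalar principal symbol $|\xi|^t$. Thus $N\in OPS^{2m}$, with principal symbol
$$
\nu(y,\xi)=c_m|\xi|^{2m-1}\sigma(\xi).
$$
The commutator of two operators of orders $k$, $k'$ has order $k+k'-1$ when one of the principal symbols is scalar. For $0\leq\delta<1$, the class $OPS^k_{1,\delta}$ maps $W^t$ to $W^{t-k}$ and obeys the usual composition formula. The sharp G\aa rding inequality states that $\la Bw,w\ra\geq-C\|w\|^2_{(k-1)/2}$ if $B\in OPS^k$ is symmetric and its symbol is scalar and non-negative modulo $S^{k-1}$.

We shall test operators on oscillating sections, in a chart with an orthonormal frame of $E$. Let $B\in OPS^k$ have the symbol $\mathsf b$ modulo $S^{k-1}$. Let $w\neq0$ be smooth with compact support, and let $S$ vary in a $C^\infty$-bounded set of real functions with $|dS|\geq c>0$. As $\lambda\to\infty$, for every real $t$,
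\begin{equation}\label{wkb}
\|e^{i\lambda S}w\|_t\asymp\lambda^t,\qquad\left\|\left(B-\mathsf b(y,\lambda dS)\right)e^{i\lambda S}w\right\|_t=O(\lambda^{t+k-1}).
\end{equation}
Given $0\neq\varphi\in C_0^\infty(\RR^{n-1})$ and $0<\theta<1$, the {\it wave packet} at $(y_0,\xi_0)$ is
$$
\varphi_\lambda(y):=\lambda^{\theta(n-1)/2}\varphi\left(\lambda^\theta(y-y_0)\right)e^{i\xi_0\cdot y},\qquad|\xi_0|\asymp\lambda.
$$
Its Fourier transform decreases rapidly in $\lambda^{-\theta}|\xi-\xi_0|$. By Taylor's formula, for a smooth matrix $F$, and uniformly in $y_0$ and in the unit vector $e$,
\begin{equation}\label{packet}
\begin{gathered}
\|\varphi_\lambda e\|_t\asymp\lambda^t,\qquad\|(F-F(y_0))\varphi_\lambda e\|_t=O(\lambda^{t-\theta}),\\
\|(B-\mathsf b(y_0,\xi_0))\varphi_\lambda e\|_t=o(\lambda^{t+k}).
\end{gathered}
\end{equation}

\section{Asymptotic behaviour at the boundary}

We first check that the remainder in (\ref{collar}) is harmless on the whole maximal domain.

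\begin{Lemma}\label{comp}
Multiplication by $\chi$ is bounded from $D(\bH)$ to $D(\bH_0)$, and from $D(\bH_0)$ to $D(\bH)$. For $\Psi,\tilde\Psi\in D(\bH)$,
$$
\la\bH\Psi,\tilde\Psi\ra-\la\Psi,\bH\tilde\Psi\ra=\la\bH_0\chi\Psi,\chi\tilde\Psi\ra-\la\chi\Psi,\bH_0\chi\tilde\Psi\ra.
$$
\end{Lemma}

{\it Proof of Lemma \ref{comp}.} By ellipticity $D(\bH)\subset H^1_{loc}(\mathring X)$, and $\|\Phi\|_{H^1}\leq C(\|\mathcal D\Phi\|+\|\Phi\|)$ on $H_0^1(X)$. Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty[$. The functions $\rho_\eps=\eta(z/\eps)\rho$ have uniformly bounded gradients, and
$$
\mathcal D(\rho_\eps\Psi)=\rho_\eps(\bH-V)\Psi-m\eta(z/\eps)\beta\Psi-i\alpha(d\rho_\eps)\Psi .
$$
Letting $\eps\to0$, we get $\|\rho\Psi\|_{H^1}\leq C\|\Psi\|_{D(\bH)}$. Up to a bounded operator, $\bH_0-m\beta/z$ is of Dirac type for the product metric. So the same argument gives $\|z\chi\Phi\|_{H^1}\leq C\|\Phi\|_{D(\bH_0)}$. Therefore $(zT_z+B)\chi$ is bounded from either domain to $L^2$, which proves the first assertion.

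The spinors $(1-\chi)\Psi$, $(1-\chi)\tilde\Psi$ are in $H^1$ with compact support in $\mathring X$, so they do not contribute to the left side of the formula. The term $zT_z+B$ does not contribute either, because $\chi\Psi(z)$ and $\chi\tilde\Psi(z)$ are in $H^1(\Sigma)$ for almost every $z$.
\fin

{\it Proof of Theorem \ref{trace}.} We expand $\chi\Psi\in D(\bH_0)$ on the basis $(e_j)$. Its twisted derivatives $p$, $q$ belong to $L^2(0,\infty;W^{-1})$, so (\ref{duh}) holds in $W^{-1}$ and gives (\ref{asym}). We sum (\ref{g1}) and the squares of (\ref{tr}), (\ref{lift}) over $j$. With Lemma \ref{comp}, this proves (\ref{green}) and shows that the trace map is bounded onto $\cT$.

If $\Psi\in\cV$, the first inequality of (\ref{tr}), multiplied by $|\kappa|$, gives $a\in W^{\hf+m}$. Conversely, if $a\in W^{\hf+m}$, then $b=(b+Na)-Na\in W^{\hf-m}$, and (\ref{energy}) yields
\begin{equation}\label{tang}
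\|\bD\chi\Psi\|^2\leq\|\bH_0\chi\Psi\|^2+2\|a\|_{\hf+m}\|b\|_{\hf-m}<\infty.
\end{equation}

The closure of $C_0^\infty(\mathring X)$ in $D(\bH)$ is the domain of the adjoint of the maximal operator. By (\ref{green}) and the surjectivity, it is the kernel of the trace map. Finally, for test functions on $]0,\infty[$,
$$
\|p\|^2=\|u'\|^2+m(m+1)\|u/z\|^2,\qquad\|q\|^2=\|v'\|^2+m(m-1)\|v/z\|^2.
$$
We have $m(m-1)>-\frac14$ for $m\neq\hf$. So Hardy's inequality $\|v/z\|\leq2\|v'\|$, (\ref{energy}) and Lemma \ref{comp} show that
\begin{equation}\label{equiv}
\text{for any }m>0,\ m\neq\tfrac12,\qquad\|\Psi\|_{D(\bH)}\asymp\|\Psi\|_{H^1}\quad\text{on }C_0^\infty(\mathring X).
\end{equation}
This identifies the closure with $H_0^1(X)$.
\fin

The next result locates the defect of compactness of $D(\bH)$.

\begin{Proposition}\label{compact}
For any $m>0$, $\cV$ is compactly embedded in $\mathbf L^2$. For $0<m<\hf$, a closed subspace $\mathcal F$ of $D(\bH)$ is compactly embedded in $\mathbf L^2$ if and only if $\Gamma_0:\mathcal F\to W^0$ is compact.
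\end{Proposition}

{\it Proof of Proposition \ref{compact}.} Let $\Psi$ vary in a bounded set of $\cV$. Rellich's theorem applies to $(1-\chi)\Psi$. The part of $\chi\Psi$ carried by the modes $|\kappa_j|>R$ is $O(1/R)$ in $L^2$. Each of the finitely many other modes is bounded in $\mathfrak d$ and supported in $[0,z_0]$. It varies in a compact set of $L^2$, by Rellich's theorem away from $z=0$ and by (\ref{point}) near $z=0$.

Now let $m<\hf$, and let $K$ be a bounded right inverse of $\Gamma_0$. By (\ref{tang}), $I-K\Gamma_0$ is bounded from $D(\bH)$ to $\cV$, hence compact with values in $\mathbf L^2$. So the embedding of $\mathcal F$ is compact if $\Gamma_0|_{\mathcal F}$ is. Conversely, (\ref{tr}) gives for $R\geq1$
$$
\|\mathbf 1_{|\bD|>R}\,\Gamma_0\Psi\|_0\leq C\left(\|\Psi\|+R^{-1}\|\bH\Psi\|\right),
$$
and $\mathbf 1_{|\bD|\leq R}$ has finite rank. Hence $\Gamma_0\Psi_k\to0$ whenever $\Psi_k\to0$ weakly in $D(\bH)$ and strongly in $\mathbf L^2$.
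\fin

\section{Self-adjoint extensions}

{\it Proof of Theorem \ref{main}.} Let $m\geq\hf$. Then $a=b=0$ in Lemma \ref{ode}. By (\ref{g1}) and Lemma \ref{comp} the maximal operator is symmetric, so $\bH$ is essentially self-adjoint on $C_0^\infty(\mathring X)$. By (\ref{energy}), $D(\bH)=\cV$ with equivalent norms, and the resolvent is compact by Proposition \ref{compact}. For $m>\hf$, (\ref{equiv}) gives $D(\bH)=H_0^1(X)$. For $m=\hf$, the spinor $(u,v)=(0,\chi\sqrt z\,e_1)$ is in $\cV$ but not in $H^1$.

Let $0<m<\hf$ and $w_\pm:=(\Gamma_1\pm i\Gamma_0)\Psi$. By Theorem \ref{trace}, $\Psi\mapsto(w_+,w_-)$ maps $D(\bH)$ onto $W^0\times W^0$, its kernel is the minimal domain, and
$$
\la\bH\Psi,\tilde\Psi\ra-\la\Psi,\bH\tilde\Psi\ra=\frac i2\left(\la w_+,\tilde w_+\ra-\la w_-,\tilde w_-\ra\right).
$$
So the self-adjoint realizations correspond to the subspaces of $W^0\times W^0$ that are equal to their orthogonal for this form. These are the graphs of the unitary operators (see \cite[Chapter 2]{BHS}). On $D(\HH_U)$ we have $2i\Gamma_0\Psi=(I-U)w_+$, and $\Psi\mapsto w_+$ is bounded and onto $W^0$. Thus (1) follows from Proposition \ref{compact}, and (2) from the last assertion of Theorem \ref{trace}.

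For (3) we use the construction of Vishik, Birman and Grubb \cite{Gr}. The resolvent of $\HH_I$ is compact, so we can choose $\mu\in\RR$ outside its spectrum. Let $\mathcal R=(\HH_I-\mu)^{-1}$, and let $\Pi$ be the orthogonal projector of $\mathbf L^2$ on $Z:=\ker(\bH-\mu)$. Any $\Psi\in D(\bH)$ is uniquely written $\Psi=\mathcal Rf+\zeta$, with $\zeta\in Z$ and $f=(\bH-\mu)\Psi$. In particular $Z\simeq D(\bH)/\ker\Gamma_0$ has infinite dimension. Given a self-adjoint operator $T$ in $Z$, let $\HH$ be the realization defined by $\zeta\in D(T)$, $T\zeta=\Pi f$. It is symmetric because
$$
\la(\HH-\mu)\Psi,\Psi\ra=\la f,\mathcal Rf\ra+\la T\zeta,\zeta\ra\in\RR.
$$
For $\lambda=\pm i$, the equation $(\HH-\mu-\lambda)\Psi=F$ is equivalent to
$$
f=F+\lambda\mathcal Rf+\lambda\zeta,\qquad\zeta=(T-\lambda)^{-1}\Pi(F+\lambda\mathcal Rf).
$$
After elimination of $\zeta$, the operator acting on $f$ is a compact perturbation of the identity. It is injective since $\HH$ is symmetric, hence it is invertible. Therefore $\HH$ is self-adjoint and $(\HH-\mu-i)^{-1}-(T-i)^{-1}\Pi$ is compact. By Weyl's theorem, $\sigma_{ess}(\HH)=\mu+\sigma_{ess}(T)$. Any closed set is obtained with a diagonal $T$.
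\fin

The following criterion covers non-local and non-smooth conditions of Robin type.

\begin{Proposition}\label{robin}
Let $0<m<\hf$, and let $A:W^m\to W^{-m}$ be symmetric and compact. The realization defined by $a\in W^m$, $b=Aa$ is self-adjoint with compact resolvent.
\end{Proposition}

{\it Proof of Proposition \ref{robin}.} The operator $N_A:=N+A:W^m\to W^{-m}$ is symmetric and Fredholm, so its range is the annihilator of its kernel. The admissible $a$ are those of $W^m$ with $N_Aa\in W^{\hf-m}$, and the realization is symmetric by (\ref{green}). Let $(\tilde a,\tilde b)$ be the trace of a spinor in the domain of the adjoint, and put $\tilde c=\tilde b+N\tilde a$. Then $\la N_Aa,\tilde a\ra=\la a,\tilde c\ra$ for all admissible $a$. Taking $a\in\ker N_A$, we see that $\tilde c=N_Aa'$ for some $a'\in W^m$. Hence $\tilde a-a'$ annihilates every element of $W^{\hf-m}$ that annihilates $\ker N_A$. This kernel has finite dimension, so it contains $\tilde a-a'$. Thus $\tilde a\in W^m$ and $\tilde b=A\tilde a$. Finally $\Psi\mapsto a\in W^m$ is bounded on the domain by the closed graph theorem, so $\Gamma_0$ is compact there.
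\fin

\section{Local conditions}

In this part $0<m<\hf$. Let $\cT_L$ be the closed subspace of $\cT$ formed by the sections of $L$. When $(\tilde a,\tilde b)$ is smooth, the right side of (\ref{green}) equals $\la b,\tilde a\ra-\la a,\tilde b\ra$. So $\HH_L$ is the adjoint of the symmetric realization $\HH_L^\infty$ defined by $(a,b)\in C^\infty(\Sigma;L)$, and
\begin{equation}\label{crit}
\HH_L\text{ is self-adjoint}\iff\HH_L\text{ is symmetric}\iff C^\infty(\Sigma;L)\text{ is dense in }\cT_L.
\end{equation}
We parametrize the sections of $L$ by $w=b+ia$:
$$
a=Pw,\quad b=Qw,\quad P:=\frac{1-\mathsf u}{2i},\quad Q:=\frac{1+\mathsf u}2,\qquad b+Na=\mathcal Aw,\quad\mathcal A:=Q+NP.
$$
Modulo $S^{2m-1}$, the symbol of $\mathcal A$ is $\mathsf q(y,\xi):=Q(y)+\nu(y,\xi)P(y)$. Since $\xi\mapsto c_m|\xi|^{2m-1}\xi$ is a proper bijection, (\ref{SL}) is equivalent to
\begin{equation}\label{SL2}
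|\mathsf q(y,\xi)w|\geq\eps'|\xi|^{2m}|P(y)w|\quad\text{for some $\eps'>0$, all $y$, $w$, and all large }|\xi|.
\end{equation}

{\it Proof of Theorem \ref{local}, (1).} Assume (\ref{SL2}). Then also $|Qw|\leq C|\mathsf qw|$. Since $w=Qw+iPw$, the matrix $\mathsf q$ is invertible for large $|\xi|$, and
$$
|\mathsf q^{-1}|\leq C,\qquad|P\mathsf q^{-1}|\leq C|\xi|^{-2m}.
$$
In a chart, the derivatives of order $j$ in $y$ and $k$ in $\xi$, $j+k\geq1$, satisfy
$$
|(\partial_y^j\partial_\xi^k\mathsf q)\,\mathsf q^{-1}|\leq C|\xi|^{2mj-k}.
$$
For $j=0$ this follows from $\partial_\xi^k\mathsf q=(\partial_\xi^k\nu)P$, and for $j\geq1$ from $\mathsf q\in S^{2m}$. The derivatives of $\mathsf q^{-1}$ are sums of products of $\mathsf q^{-1}$ by such factors. Hence $\mathsf q^{-1}$, cut off to large $|\xi|$ and to the chart, is a symbol $\mathsf e\in S^0_{1,2m}$, and $2m<1$. In the composition formula, the term $\partial_\xi^k\mathsf e\,\partial_y^k\mathsf q$ belongs to $S^{2m-k}_{1,2m}$. With a partition of unity we obtain $\mathcal G\in OPS^0_{1,2m}$ such that
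$$
\mathcal G\mathcal A-I\in OPS^{2m-1}_{1,2m}.
$$
For a trace in $\cT_L$ we have $\mathcal Aw\in W^{\hf-m}$. So $w\in W^t$ implies $w\in W^{\min(\hf-m,\,t+1-2m)}$, and by iteration $w\in W^{\hf-m}$. Then $Na=\mathcal Aw-Qw\in W^{\hf-m}$, so $a\in W^{\hf+m}$ and $\HH_L$ is regular.

If $\HH_L$ is regular, the right side of (\ref{green}) is the integral of $\la b,\tilde a\ra-\la a,\tilde b\ra$, which vanishes pointwise. So $\HH_L$ is self-adjoint by (\ref{crit}). By the closed graph theorem,
\begin{equation}\label{apriori}
\|Pw\|_{\hf+m}\leq C\left(\|\mathcal Aw\|_{\hf-m}+\|Pw\|_{m-\hf}\right)\quad\text{on }\cT_L,
\end{equation}
and the resolvent is compact by Proposition \ref{compact}.

Suppose finally that (\ref{SL2}) fails. There are $y_k$, $\xi_k$, $w_k$, with the $y_k$ in one chart, such that
$$
\lambda_k:=|\xi_k|\to\infty,\qquad|P(y_k)w_k|=\lambda_k^{-2m},\qquad\mathsf q(y_k,\xi_k)w_k\to0.
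$$
The vectors $Q(y_k)w_k$ are bounded, hence so are the $w_k$. Let $w=\varphi_{\lambda_k}w_k$, with the wave packet at $(y_k,\xi_k)$ and $2m<\theta<1$. By (\ref{packet}), $Pw=\varphi_{\lambda_k}P(y_k)w_k+o(\lambda_k^{t-2m})$ in every $W^t$. Therefore $\|Pw\|_t\asymp\lambda_k^{t-2m}$, and
$$
\mathcal Aw=\varphi_{\lambda_k}\mathsf q(y_k,\xi_k)w_k+o(\lambda_k^t)=o(\lambda_k^t)\quad\text{in }W^t.
$$
This contradicts (\ref{apriori}), so $\HH_L$ is not regular.
\fin

We now use Friedrichs mollifiers $F_\eps=\sum_j\eta_j\,\phi_0(\eps D_y)\,\eta_j$. Here $\sum\eta_j^2=1$ is subordinate to charts with orthonormal frames, $D_y=-i\partial_y$, and $\phi_0\in C_0^\infty$ equals $1$ near $0$. These smoothing operators tend to the identity on distributions. They are bounded in $OPS^0$, with scalar principal symbols. To prove that an element of $\cT_L$ is in the closure of $C^\infty(\Sigma;L)$, it suffices to approximate it in the sense of distributions by smooth sections of $L$ that are bounded in $\cT$, since a closed subspace is weakly closed.\\

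{\it Proof of Theorem \ref{local}, (2).} The spaces $E_1=\ker(\mathsf u-1)$ and $E_2=E_1^\perp$ form smooth bundles, and $L=\{a_1=0,\ b_2=Aa_2\}$ with $A$ smooth and hermitian. We choose frames adapted to this splitting, so that $F_\eps$ preserves it. For $(a,b)\in\cT_L$, the pair $a^\eps=F_\eps a$, $b^\eps=F_\eps b+[A,F_\eps]a$ is a smooth section of $L$ that tends to $(a,b)$, and
$$
b^\eps+Na^\eps=F_\eps(b+Na)+[A+N,F_\eps]a.
$$
The commutator is bounded in $OPS^{2m-1}$, hence from $W^{m-\hf}$ to $W^{\hf-m}$. So $(a^\eps,b^\eps)$ is bounded in $\cT$, and (\ref{crit}) applies.
\fin

Near a crossing, a wave travelling along the boundary can reach infinite frequency in finite time. We exploit this by a positive commutator.\\

{\it Proof of Theorem \ref{local}, (3).} Suppose that $\HH_L$ is self-adjoint. Put $s=\hf+m\in\,]\hf,1[$ and
$$
\phi:=|\bD|^{-s}b,\qquad\psi:=|\bD|^s(a+N^{-1}b).
$$
The map $(a,b)\mapsto(\phi,\psi)$ is an isomorphism from $\cT$ onto $W^0\times W^0$, which turns (\ref{green}) into $\la\phi,\tilde\psi\ra-\la\psi,\tilde\phi\ra$. So the image $\Theta$ of $\cT_L$ is a self-adjoint relation. This means (\cite[Chapter 1]{BHS}) that there are a closed subspace $\mathcal K\subset W^0$ and a self-adjoint operator $T$ in $\mathcal K$ with
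\begin{equation}\label{rel}
\Theta=\{(\phi,T\phi+\psi');\ \phi\in D(T),\ \psi'\perp\mathcal K\}.
\end{equation}

{\it Step 1: the observable.} Near $y_0$ we take coordinates with $y_1=f$ and an orthonormal frame adapted to (\ref{cross}). We multiply the sections by the square root of the density, so that the measure is $dy$. Let $\eta\in C_0^\infty$ be supported in this chart, with $0\leq\eta\leq1$ and $\eta(y_0)=1$. Let $\tau$ be smooth and non-decreasing, with $\tau=0$ on $]-\infty,\hf]$ and $\tau=1$ on $[\frac34,\infty[$. With $\la\xi\ra=(1+\sum\xi_j^2)^{1/2}$ and $R\geq1$ we put
$$
\mathsf g(\xi):=\tau\left(\frac{\xi_1}{\la\xi\ra}\right)\left(1-\hf\la\xi\ra^{-2m}\right),\qquad\mathsf g_R(\xi):=\mathsf g(\xi/R).
$$
The function $\xi_1/\la\xi\ra$ increases with $\xi_1$, and $\xi_1\geq\la\xi\ra/2$ on the support of $\mathsf g$. Hence $\partial_1\mathsf g\geq\frac m2\la\xi\ra^{-2s}\mathsf g$, and for some $c>0$ independent of $R$,
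\begin{equation}\label{escape}
\partial_1\mathsf g_R\geq cR^{2m}|\xi|^{-2s}\mathsf g_R\quad\text{over the support of }\eta.
\end{equation}
We define
$$
G:=\eta\,\mathsf g_R(D_y)\,\eta,\qquad G':=i[G,f]=\eta\,(\partial_1\mathsf g_R)(D_y)\,\eta.
$$
These operators preserve $E_1$ and $E_2$, and $0\leq G\leq1$. The symbol $\mathsf g_R$ is supported in $\xi_1\geq R/2$. So for every $t\geq0$, $R^tG$ is bounded in $OPS^t$ and $R^tG'$ is bounded in $OPS^{t-1}$.

{\it Step 2: the commutator estimate.} We put $\cE:=\|\phi\|_0^2+R^{-2}\|\psi\|_0^2$, and we claim that
\begin{equation}\label{mourre}
-2\Im\la\psi,G\phi\ra\geq cR^{2m}\la G\phi,\phi\ra-C\cE,\qquad(\phi,\psi)\in\Theta,
\end{equation}
with $C$ independent of $R$. By (\ref{crit}) we may assume that $(a,b)$ is smooth. We first note that
\begin{equation}\label{small}
\la B_Ra,a\ra=O(\cE)\quad\text{if $R^tB_R$ is bounded in $OPS^{t-1}$ for }t=0,1,2.
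\end{equation}
Indeed $a=a'+a''$, where $a'=-N^{-1}b$ and $a''=|\bD|^{-s}\psi$ satisfy $\|a'\|_{-\hf}\leq C\|\phi\|_0$ and $\|a''\|_{\hf}\leq C\|\psi\|_0$. We use $t=0$ for the pair $(a',a')$, $t=1$ for the mixed terms, and $t=2$ for $(a'',a'')$. Now
$$
\la\psi,G\phi\ra=\la a,Gb\ra+\la N^{-1}b,Gb\ra+\left\la\psi,|\bD|^{-s}[|\bD|^s,G]\phi\right\ra.
$$
The last term is $O(R^{-1}\|\psi\|_0\|\phi\|_0)=O(\cE)$. The imaginary part of the second one is $O(\|b\|_{-s}^2)=O(\cE)$, because $[G,N^{-1}]$ is bounded in $OPS^{-2s}$. For the first one, (\ref{cross}) gives
$$
-2\Im\la a,Gb\ra=\la G'b_1,b_1\ra+\la i[A,G]a_2,a_2\ra=\la G'b,b\ra+\left\la\left(i[A,G]-AG'A\right)a_2,a_2\right\ra.
$$
By (\ref{small}) we conclude that $-2\Im\la\psi,G\phi\ra=\la G'b,b\ra+O(\cE)$. Finally the symmetric operators
$$
G'-cR^{2m}|\bD|^{-s}G|\bD|^{-s}
$$
are bounded in $OPS^{-1}$. By (\ref{escape}) their symbols are scalar and non-negative, modulo a bounded set of $S^{-2}$. The sharp G\aa rding inequality gives $\la G'b,b\ra\geq cR^{2m}\la G\phi,\phi\ra-C\|b\|_{-1}^2$. Since $s<1$, (\ref{mourre}) follows.

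{\it Step 3: the contradiction.} For $\phi\in D(T)$ we apply (\ref{mourre}) to $(e^{itT}\phi,Te^{itT}\phi)$, for which $\cE$ does not depend on $t$. The bounded function $F(t)=\la Ge^{itT}\phi,e^{itT}\phi\ra$ satisfies $F'\geq cR^{2m}F-C\cE$. It would grow exponentially if $cR^{2m}F(0)>C\cE$. Since $\|T\phi\|_0\leq\|\psi\|_0$ on $\Theta$ by (\ref{rel}), we obtain
\begin{equation}\label{virial}
\la G\phi,\phi\ra\leq C'R^{-2m}\left(\|\phi\|_0^2+R^{-2}\|\psi\|_0^2\right),\qquad(\phi,\psi)\in\Theta.
\end{equation}
We take $b=\varphi_Re$ and $a=fb$. Here $e$ is a frame vector in $E_1$, and $\varphi_R$ is the wave packet at $(y_0,2R\,dy_1)$ with $2m<\theta<1$. As $f(y_0)=0$, (\ref{packet}) gives
$$
\|\phi\|_0\asymp R^{-s},\qquad\|\psi\|_0\leq C\left(R^{s-\theta}+R^{s-2m}\right)\leq2CR^{1-s},\qquad\frac{\la G\phi,\phi\ra}{\|\phi\|_0^2}\to\mathsf g(2,0,\dots,0)>0.
$$
This contradicts (\ref{virial}) for large $R$. So $\HH_L$ is not self-adjoint.

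It remains to consider square integrable traces. Let $(Pw,Qw)\in\cT_L$ with $w\in W^0$. Then $\mathcal AF_\eps w=F_\eps\mathcal Aw+[\mathcal A,F_\eps]w$ is bounded in $W^{\hf-m}$, because $1-2m\geq\hf-m$. So this trace is in the closure of $C^\infty(\Sigma;L)$. A self-adjoint realization with traces in $L^2(\Sigma;L)$ would thus be contained in the symmetric operator $\overline{\HH_L^\infty}$, hence equal to it. Its adjoint $\HH_L$ would then be self-adjoint.
\fin

{\it Proof of Theorem \ref{local}, (4).} The Robin conditions form an open set, and they satisfy (\ref{SL}). Let $\mathcal O$ be the set of the $\mathsf u$ that have, near some point $y_0$, a simple eigenvalue $e^{i\vartheta(y)}$ with $\vartheta(y_0)=0$ and $d\vartheta(y_0)\neq0$. It is open by the implicit function theorem. Its elements have a crossing, with $f=-\tan(\vartheta/2)$. By (1) and (3), it suffices to show that $\mathsf u\in\overline{\mathcal O}$ if $r(y_0)\geq1$ for some $y_0$.

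Let $B$ be a smooth hermitian field such that $B(y_0)$ is the orthogonal projector on a hyperplane of $\ker(\mathsf u(y_0)-1)$. For small $\eps>0$, $1$ is a simple eigenvalue of $\mathsf ue^{i\eps B}$ at $y_0$. Let $f_0$ be a smooth real function with a simple zero at $y_0$. Then $e^{i\eps'f_0}\mathsf ue^{i\eps B}\in\mathcal O$ for all small $\eps'>0$.
\fin

{\it Proof of Theorem \ref{three}.} (1) At a point where $r=1$ we have $L_y=\{a_1=0,\ b_2=A'a_2\}$ with $A'\in\RR$. Let $e$ be a unit vector of $E_2$. The real linear form $Y(\xi):=\la\sigma(\xi)e,e\ra$ vanishes on a line. For $\xi$ on this line, $(a,b)=(e,A'e-\sigma(\xi)e)$ belongs to $L_y$ and $|b+\sigma(\xi)a|=|A'|$. So (\ref{SL}) fails.

Assume now that $r\neq1$ everywhere. Outside any neighbourhood of $\{r=2\}$ we have $|b|\leq C|a|$ on $L$, and (\ref{SL}) holds there. Consider the closed cone of hermitian matrices
$$
\mathcal C_\eps:=\{A;\ |b+\sigma(\xi)Ab|\geq\eps|\xi||Ab|\text{ for all }\xi,\ b\},\qquad0<\eps\leq1.
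$$
The inequality is automatic when $|\xi||A|\leq\hf$. So (\ref{SL}) holds if and only if, for some $\eps$, $A(y)\in\mathcal C_\eps$ near $\{r=2\}$. We compute
\begin{equation}\label{det}
\det(1+\sigma(\xi)A)=1+2\xi\cdot\zeta+|\xi|^2\left(|\zeta|^2+A_3^2-A_0^2\right).
\end{equation}
Let $A\neq0$ satisfy $A_3^2\leq A_0^2$. If $\zeta=0$ and $A_3^2=A_0^2$, then $A$ has rank one, and $A\notin\mathcal C_\eps$ by the previous paragraph. Otherwise (\ref{det}) vanishes at a $\xi$ with $\xi\cdot\zeta=-|\xi||\zeta|$ and $|\xi|^{-1}=|\zeta|+\sqrt{A_0^2-A_3^2}$, and again $A\notin\mathcal C_\eps$. By compactness of the unit sphere of $\mathcal C_\eps$, we get $A_3^2-A_0^2\geq\eps'|A|^2$ on this cone, for some $\eps'>0$.

Conversely, let $|A|=1$ and $A_3^2-A_0^2\geq\eps'$. Then (\ref{det}) is at least $(1-|\xi||\zeta|)^2+\eps'|\xi|^2\geq c(1+|\xi|)^2$. Cramer's formula gives $|(1+\sigma(\xi)A)^{-1}|\leq C(1+|\xi|)^{-1}$. So $A\in\mathcal C_\eps$, with $\eps$ depending only on $\eps'$.

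(2) The operator $\HH_L$ is self-adjoint by Theorem \ref{local}. The form $Y$ is now a smooth vector field on $\Sigma$, and it vanishes exactly where $\varsigma E_2=E_2$. Let $\Pi_j$ be the projector on $E_j$ and $\mathcal B:=A+\Pi_2N\Pi_2$, acting on the sections of $E_2$. Modulo $S^{2m-1}$, its symbol is
$$
\mathsf b(y,\xi)=A(y)+c_m|\xi|^{2m-1}Y(\xi).
$$
On $\cT_L$ we have $\Pi_2(b+Na)=\mathcal Ba$, and for a given $a$ we can cancel $\Pi_1(b+Na)$ by the choice of $b_1$. By Proposition \ref{compact}, the spectrum is discrete if and only if the set
\begin{equation}\label{ball}
\left\{a;\ \|a\|_{m-\hf}+\|\mathcal Ba\|_{\hf-m}\leq1\right\}
\end{equation}
is relatively compact in $W^{m-\hf}$. If $Y\equiv0$ and $A$ has no zero, this set is bounded in $W^{\hf-m}$, hence relatively compact.

If $Y\equiv0$ and $A(y_0)=0$, we take $a_\lambda=\lambda^{\hf-m}\varphi_\lambda e$, with a wave packet at $y_0$ and $1-2m<\theta<1$. By (\ref{packet}), $\|\mathcal Ba_\lambda\|_{\hf-m}=O(\lambda^{1-2m-\theta}+1)=O(1)$.

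If $Y(y_0)\neq0$, we choose coordinates centred at $y_0$ in which $Y(\xi)=\xi_1$. The problem
$$
c_m\partial_1S+\eps A|dS|^{1-2m}=0,\qquad S|_{y_1=0}=y_2,
$$
is non-characteristic at $\eps=0$, where $S=y_2$. So it has a solution $S_\eps(y)$, smooth near $(\eps,y)=(0,y_0)$. For $\eps=\lambda^{-2m}$ we have $\mathsf b(y,\lambda dS_\eps)=0$. We take $a_\lambda=\lambda^{\hf-m}e^{i\lambda S_\eps}\eta e$, where $\eta$ is a cut-off near $y_0$. By (\ref{wkb}), $\|\mathcal Ba_\lambda\|_{\hf-m}=O(1)$.

In these two cases $\|a_\lambda\|_{m-\hf}\asymp1$, and $a_\lambda\to0$ in the sense of distributions. So (\ref{ball}) is not relatively compact.
\fin

{\it Proof of Corollary \ref{cor}.} (1) By the closed graph theorem, $\mathbf A^-$ is bounded from $W^{\hf}$ to $W^0$. By symmetry and interpolation, it extends to a bounded map from $W^t$ to $W^{t-\hf}$ for $0\leq t\leq\hf$. Let $m>\frac14$. Then this extension is compact from $W^m$ to $W^{-m}$. Moreover, if $(a,-\mathbf A^-a)\in\cT$ with $a\in W^t$, $0\leq t\leq\hf$, then $Na\in W^{t-\hf}$, so $a\in W^{t+2m-\hf}$. By iteration $a\in W^{\hf}$. Hence the requirements $a\in D(\mathbf A^-)$ and $a\in W^m$ define the same realization, and Proposition \ref{robin} applies.

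If $m\leq\frac14$, the operator $\mathbf A^-=N$, with domain $W^{2m}\supset W^{\hf}$, is admissible. The condition is $\Gamma_1\Psi=0$, $a\in W^{2m}$. It defines a proper dense subspace of $D(\HH_{-I})$, and the resolvent of $\HH_{-I}$ is not compact.

(2) For $\mathbf A^+=\omega^3Id$, the condition $L$ has a crossing at each point of the equator, with $E_1=E$. We saw above that square integrable traces are in the closure of the smooth ones. So the closure of $\HH_{\mathbf A^+}$ is $\overline{\HH_L^\infty}$, its adjoint is $\HH_L$, and Theorem \ref{local}, (3), applies. For $\mathbf A^+={\rm diag}(1,0)$ we have $r\equiv1$, so the closure is the self-adjoint operator $\HH_L$. The constant line $E_2$ is not invariant by $\sum\omega^j\sigma^j$ for all $\omega$, and Theorem \ref{three} applies.

(3) The {\it APS} condition gives $Na=\mathbf 1_{\bD<0}(b+Na)\in W^{\hf-m}$. So the realization is regular, and symmetric by (\ref{green}). Testing (\ref{green}) on the traces $(e_j,0)$ with $\kappa_j<0$, and $(0,e_j)$ with $\kappa_j>0$, we see that the adjoint satisfies the same condition. The resolvent is compact by Theorem \ref{main}.
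\fin

\section{Appendix. The sharp elliptic estimate}

We consider the exact Anti-de Sitter space of dimension $n+1$, that is $X=S^n_+$, $\rho=\sin z$, $V=0$. The estimate of \cite[Theorem 3.4]{Ba} is written with the cartesian gradient on the Poincar\'e ball and the constant $2m-1$. Rapidly oscillating spinors show that such a constant has to remain bounded as $m\to\infty$. With the spin connection of the hemisphere, the best constant can be computed.

\begin{Theorem}\label{sharp}
For $m>\hf$ and $\Psi\in D(\bH)=H_0^1(S^n_+)$,
$$
\|\bH\Psi\|\geq\min(1,2m-1)\,\|\nabla\Psi\|,
$$
and the constant is optimal.
\end{Theorem}

{\it Proof of Theorem \ref{sharp}.} It suffices to consider $\Psi\in C_0^\infty(\mathring X)$. The Lichnerowicz formula gives
$$
\bH^2=\nabla^*\nabla+\frac{n(n-1)}4+\frac{m^2+im\,\alpha(d\rho)\beta}{\rho^2}.
$$
Since $|d\rho|\leq1$, we get $\|\bH\Psi\|^2\geq\|\nabla\Psi\|^2+m(m-1)\|\Psi/\rho\|^2$. This settles the case $m\geq1$. From $\Delta\rho=-n\rho$ and $|d\rho|^2=1-\rho^2$ we obtain
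$$
-\frac{\Delta\sqrt\rho}{\sqrt\rho}=\frac n2+\frac{1-\rho^2}{4\rho^2}\geq\frac1{4\rho^2}.
$$
We expand $\int\rho\,|d(f/\sqrt\rho)|^2\geq0$ with $f=|\Psi|$, and we use $|df|\leq|\nabla\Psi|$. This gives the Hardy inequality $\|\Psi/\rho\|\leq2\|\nabla\Psi\|$. For $m<1$ the estimate follows, because $1+4m(m-1)=(2m-1)^2$.

For $\Psi=e^{i\lambda S}\Psi_0$, with $0\neq\Psi_0\in C_0^\infty(\mathring X)$ and $dS\neq0$ on its support, the ratio $\|\bH\Psi\|/\|\nabla\Psi\|$ tends to $1$ as $\lambda\to\infty$. For $(u,v)=(0,\chi z^{\hf+\eps}e_1)$, (\ref{collar}) gives, as $\eps\to0$,
$$
\|\bH\Psi\|=\frac{m-\hf}{\sqrt{2\eps}}+O(1),\qquad\|\nabla\Psi\|=\frac1{2\sqrt{2\eps}}+O(1),
$$
and the ratio tends to $2m-1$.
\fin

\end{document}
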